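\documentclass[11pt,a4paper,reqno]{article}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\di}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{\bf Bifurcation of gravity-capillary Stokes waves\\ with arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study two-dimensional periodic steady water waves with gravity, surface tension $\kappa\ge0$ and an arbitrary vorticity function, allowing for critical layers. We characterize the laminar flows of finite depth from which waves of a given wavelength bifurcate, with no simplicity or transversality hypothesis. If the dispersion relation has $n$ positive integer roots, we find $n$ geometrically distinct waves for each nearby speed and each small amplitude. This number is optimal. For constant vorticity, in finite or infinite depth, we show that two analytic curves of symmetric waves issue from every resonant speed, and we study how the speed varies along them.

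\section{Introduction and main results}

Which parallel flows give rise to periodic traveling waves? We address this question for a two-dimensional perfect fluid with gravity $g>0$ and surface tension $\kappa\ge0$. The wavelength is normalized to $2\pi$, so that in a frame moving with the wave the fluid fills
\[
\mathcal D_{\eta,h}:=\{(x,y)\in\T\times\R:\ -h<y<\eta(x)\},\qquad \T:=\R/2\pi\mathbb Z .
\]

For \emph{constant} vorticity, Barbieri, Berti, Maspero and Mazzucchelli \cite{BBMM} proved that bifurcation occurs whenever the linearized operator has a kernel, whatever the physical parameters. This kernel involves at most two wave numbers. When there are two, they obtain two waves for each small momentum, and three alternatives for the waves of given speed. Their method does not show that the waves are symmetric or lie on curves, and the first alternative provides waves only at the bifurcation speed itself.

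Our main aim is to remove the assumption of constant vorticity, see Theorems \ref{th:iff}--\ref{th:mom}. The kernel may then involve any number of wave numbers, the speed need not be a transversal parameter, and the zero Fourier mode may be degenerate. We also sharpen the conclusions of \cite{BBMM} in their own setting, see Theorem \ref{th:const}.

\smallskip
Let us recall the closest earlier work. Resonant irrotational waves were constructed by Reeder--Shinbrot \cite{RS} and Jones--Toland \cite{JT}, and Wilton ripples with constant vorticity by Martin--Matioc \cite{MM}. For general vorticity without stagnation we refer to Constantin--Strauss \cite{CSt}, Wahl\'en \cite{W} and Walsh \cite{Wa}, who also considers double eigenvalues. With critical layers, the most general local results at fixed wavelength that we know are those of Varholm \cite{V} and Wahl\'en--Weber \cite{WW1,WW2}. They require a single resonant wave number, a transversality condition and no stagnation at the surface. Kozlov--Kuznetsov \cite{KK} and Kozlov--Motygin \cite{KM} let the wavelength vary instead. Larger kernels appear in \cite{EEW,EW,AV,KL}, where multimodal gravity waves are obtained for special vorticities by varying several parameters, among them the vorticity function itself. Variational methods were used for three-dimensional irrotational waves by Craig--Nicholls \cite{CN} and Barbieri--Berti--Mazzucchelli \cite{BBM}. In the present paper $g$, $\kappa$, the wavelength and the vorticity function all stay fixed.
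\\[1mm]
{\bf The steady equations.}
Let $\gamma\in C^{2,1}_{\rm loc}(\R)$ be the vorticity function. We write $\la\cdot\ra$ for the average over $\T$ and $\Pi_0^\perp f:=f-\la f\ra$. We normalize $\la\eta\ra=0$, so that $h<\infty$ is the mean depth. The relative velocity is $(\psi_y,-\psi_x)$, where
\begin{align}
&\Delta\psi+\gamma(\psi)=0\ \text{ in }\mathcal D_{\eta,h},\qquad \psi=0,\quad \Pi_0^\perp B=0\ \text{ at }y=\eta(x),\label{eq:top}\\
&\psi=\text{constant}\ \text{ at }y=-h,\label{eq:bed}
\end{align}
and
\[
B:=\tfrac12|\nabla\psi|^2+g\eta-\kappa\,\pa_x\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big).
\]
A \emph{Stokes wave} is a solution $(h,\eta,\psi)$ which is not independent of $x$. Its surface is never flat: otherwise $\psi$ and its translates would have the same Cauchy data at $y=0$, and would coincide by unique continuation. The equations are invariant under the group $O(2)$ generated by the translations $\tau_\theta$ and the reflection $\mathscr S:x\mapsto-x$. Waves on different orbits are called \emph{geometrically distinct}.
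\\[1mm]
{\bf Laminar flows and functional setting.}
Let $\chi(y;c,\mu)$ be the solution of
\begin{equation}\label{eq:chi}
\chi''+\gamma(\chi)=0,\qquad \chi(0)=\mu,\qquad \chi'(0)=-c .
\end{equation}
The \emph{laminar flow} $(c,h)$ is the solution $(h,0,\chi(\cdot\,;c,0))$. We fix $c_*\in\R$ and $h_*>0$ such that $\psi_*:=\chi(\cdot\,;c_*,0)$ exists on $[-h_*,0]$. Setting
\[
\tilde\psi(x,p):=\psi\big(x,\eta(x)+p(h+\eta(x))\big),\qquad (x,p)\in S:=\T\times[-1,0],
\]
we regard a solution as a point $(h,\eta,\tilde\psi)$ of $\R\times X$, where
\[
X:=C_0^{2,\alpha}(\T)\times C^{2,\alpha}(S),\qquad 0<\alpha<1,
\]
and the subscript $0$ indicates zero average. A laminar flow is a \emph{bifurcation point} if it is a limit of Stokes waves in $\R\times X$.
\\[1mm]
{\bf Speed, momentum and amplitude.}
A solution close to the laminar flow $(c_*,h_*)$ determines a unique pair $(c,\mu)$, close to $(c_*,0)$, such that
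\[
\chi(-h;c,\mu)=\psi(\cdot,-h),\qquad \chi'(-h;c,\mu)=\la\psi_y(\cdot,-h)\ra .
\]
Thus $\chi$ is the parallel current underlying the wave. We call $c$ the \emph{speed} and
\[
\mu=\int_{-h}^0\chi'\,dy-\int_{-h}^{\eta(x)}\psi_y\,dy
\]
the \emph{momentum}. If $\gamma$ is constant, the mean horizontal velocity below the troughs is $-\gamma y-c$, and $c$, $2\pi\mu$ are the speed and momentum of \cite{BBMM}. As \emph{amplitude} we take half the variance of the velocity along the bed,
\[
\cA:=\tfrac12\big\la\big(\Pi_0^\perp\psi_y(\cdot,-h)\big)^2\big\ra .
\]
{\bf Main results.}
For an integer $k\ge1$, let $\beta_k(y;c)$ solve
\begin{equation}\label{eq:beta}
\beta_k''+\big(\gamma'(\chi(y;c,0))-k^2\big)\beta_k=0,\qquad \beta_k(0)=c^2,\qquad \beta_k'(0)=g+\kappa k^2+c\gamma(0).
\end{equation}
These data never both vanish, so the zeros of $\beta_k$ are simple. The set of resonant wave numbers is
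\[
\cV:=\{k\ge1:\ \beta_k(-h_*;c_*)=0\}.
\]

\begin{theorem}\label{th:iff}
Let $g>0$, $\kappa\ge0$ and $\gamma\in C^{2,1}_{\rm loc}(\R)$. The laminar flow $(c_*,h_*)$ is a bifurcation point if and only if $\cV\ne\emptyset$ or $\kappa=c_*=0$.
\end{theorem}

If $(\kappa,c_*)\neq(0,0)$ then $n:=\#\cV$ is finite, and we can count the waves.

\begin{theorem}\label{th:speed}{\bf (Prescribed speed and amplitude)}
Assume $(\kappa,c_*)\ne(0,0)$ and $n\ge1$. There is $a_0>0$ such that, whenever $|c-c_*|<a_0$ and $0<a<a_0$, there exist at least $n$ geometrically distinct Stokes waves with speed $c$ and amplitude $\cA=a$, at distance $O(|c-c_*|+\sqrt a)$ from the laminar flow $(c_*,h_*)$. Moreover:
\begin{itemize}
\item[(i)] At least $\min\{n,2\}$ of them are even in $x$. If $n=1$, the wave is unique near the laminar flow, up to translations.
\item[(ii)] If $\gamma$ is real analytic, the waves with $c=c_*$ can be chosen on $n$ real analytic curves $\e\mapsto(h_i,\eta_i,\tilde\psi_i)(\e)$ starting at the laminar flow, with $a=\e^N$ for an integer $N\ge1$.
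\end{itemize}
\end{theorem}

In Section \ref{sec:ex} we show that every $n$ occurs and that the lower bound $n$ cannot be improved. We also show that Theorem \ref{th:iff} becomes false if the mean depth is frozen. The depth can be prescribed under a sign condition. For $k\in\cV$, let $h_k(c)$ be the $C^1$ function defined near $c_*$ by $\beta_k(-h_k(c);c)=0$ and $h_k(c_*)=h_*$.

\begin{theorem}\label{th:mom}{\bf (Prescribed depth and momentum)}
Assume in addition that the numbers $h_k'(c_*)$, $k\in\cV$, all have the same sign $\sigma\in\{\pm1\}$. There is $a_0>0$ such that, whenever $|h-h_*|<a_0$ and $0<a<a_0$, there exist at least $n$ geometrically distinct Stokes waves with mean depth $h$ and momentum $\mu=-\sigma a$, at distance $O(|h-h_*|+\sqrt a)$ from the laminar flow. Statements (i) and (ii) hold as well, with $h=h_*$ in place of $c=c_*$.
\end{theorem}

For constant $\gamma$ the equation for $h_k$ is $k\coth(kh_k)=(g+\kappa k^2+\gamma c)/c^2$. Differentiating it shows that the hypothesis always holds, with $\sigma=\sign c_*$. Thus Theorem \ref{th:mom} is the counterpart of \cite[Theorem 1.4]{BBMM} for general vorticity.

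\smallskip
Our last result is set exactly in the framework of \cite{BBMM}. There $\gamma\in\R$ and $h\in(0,+\infty]$ are fixed and $\la\eta\ra$ is free. Stokes waves of speed $c$ are the non-trivial critical points $u=(\eta,\zeta)$, in a space $X_{\rm an}$ of analytic periodic functions with $\la\zeta\ra=0$, of $\Psi(c,u):=\mathcal H(u)+c\,\cI(u)$, where
\begin{equation}\label{eq:H}
\mathcal H=\int_\T\tfrac12\vartheta\,G(\eta)\vartheta+\tfrac g2\eta^2+\kappa\big(\sqrt{1+\eta_x^2}-1\big)-\tfrac\gamma2\vartheta_x\eta^2+\tfrac{\gamma^2}6\eta^3\,dx,\qquad \cI=\int_\T\eta_x\zeta\,dx .
\end{equation}
Here $\vartheta:=\zeta+\frac\gamma2\pa_x^{-1}\Pi_0^\perp\eta$ and $G(\eta)$ is the Dirichlet--Neumann operator. The kernel at a speed $c_*$ is four-dimensional when
\begin{equation}\label{eq:D}
D(k):=g+\gamma c_*+\kappa k^2-c_*^2K(k),\qquad K(k):=k\coth(hk)\quad(K(k):=k\text{ if }h=\infty),
\end{equation}
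vanishes at two integers $1\le k_1<k_2$.

\begin{theorem}\label{th:const}{\bf (Constant vorticity: analytic branches)}
For all $g,\kappa>0$, $\gamma\in\R$, $h\in(0,+\infty]$ and $c_*$ such that $D(k_1)=D(k_2)=0$, there are an integer $N\ge1$ and two real analytic curves $\e\mapsto(c_i(\e),u_i(\e))\in\R\times X_{\rm an}$, starting at $(c_*,0)$, with the following properties for small $\e>0$. The $u_i(\e)$ are geometrically distinct Stokes waves with even profile, speed $c_i(\e)$ and momentum $\cI=-\sign(c_*)\e^N$, and
\begin{itemize}
\item[(a)] $|c_2|$ is strictly decreasing;
\item[(b)] if $k_2\le2k_1$, then $|c_1|$ is strictly decreasing;
\item[(c)] if $k_2>2k_1$ and $\gamma c_*\le0$, then $|c_1|$ is strictly increasing;
\item[(d)] if $k_2>2k_1$ and $\gamma c_*>0$, then $c_1$ is strictly monotone, unless $\gamma$ lies in a finite set depending only on $g,h,k_1,k_2$.
\end{itemize}
\end{theorem}

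The irregular dependence on the parameter envisaged in \cite[Remark 1.5]{BBMM} can therefore be avoided. By (a), there is always a wave for each speed $c$ near $c_*$ with $|c|<|c_*|$. In case (b) there are two, which is alternative ($ii$) of \cite[Theorem 1.3]{BBMM}. In case (c) there are waves on both sides of $c_*$, which is alternative ($iii$). Hence alternative ($i$) can be deleted from that theorem, except possibly for the finitely many vorticities in (d). We do not know whether true exceptions exist. We also leave open the case of non-constant vorticity in infinite depth.

\smallskip
Theorems \ref{th:iff}--\ref{th:mom} rest on two observations. First, the depth is always a transversal parameter, and all the resonant modes cross in the same direction, as in Hadamard's formula for Dirichlet eigenvalues. Second, prescribing the speed defined above makes the zero mode non-degenerate. We exploit them through a reduction in which amplitude and momentum are the variables conjugate to depth and speed.

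Section \ref{sec:lin} treats the linearized problem and Section \ref{sec:red} the reduction. Section \ref{sec:crit} contains the critical point argument and the proofs of Theorems \ref{th:iff}--\ref{th:mom}. Theorem \ref{th:const} is proved in Section \ref{sec:const}, with some elementary inequalities deferred to Appendix \ref{sec:app}.

\section{The linearized operator}\label{sec:lin}

In this section and the next we assume $(\kappa,c_*)\ne(0,0)$. Put $\ell=0$ if $\kappa>0$ and $\ell=1$ if $\kappa=0$, and let
\[
Y:=C^\alpha(S)\times C^{2,\alpha}(\T)\times C_0^{\ell,\alpha}(\T)\times C^{2,\alpha}(\T).
\]
We identify $S$ with $\T\times[-h_*,0]$ through $y=h_*p$. For a variation $(\hat\eta,\hat\psi)$ of $(\eta,\tilde\psi)$ we use the customary good unknown $\varphi:=\hat\psi-(1+p)\psi_*'(y)\hat\eta$, cf.\ \cite{EEW,WW1}. This substitution is an automorphism of $X$. The linearization of the three equations \eqref{eq:top} and of the trace on the bed is then $\cL:X\to Y$,
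\[
\cL(\hat\eta,\varphi)=\Big(\Delta\varphi+\gamma'(\psi_*)\varphi,\ \ \varphi|_{0}-c_*\hat\eta,\ \ (g+c_*\gamma(0)-\kappa\pa_x^2)\hat\eta-c_*\Pi_0^\perp\varphi_y|_{0},\ \ \varphi|_{-h_*}\Big).
\]

\begin{lemma}\label{lem:fred}
The operator $\cL$ is Fredholm of index zero. For $k\ne0$, its first three components vanish on $(\hat\eta_k,\varphi_k(y))e^{ikx}$ if and only if $(\hat\eta_k,\varphi_k)$ is a multiple of $(c_*,\beta_{|k|}(\cdot\,;c_*))$. In particular $\cV$ is finite.
\end{lemma}

\begin{proof}
If $\kappa>0$, then $\cL$ is a compact perturbation of
$(\Delta\varphi,\,\varphi|_0-c_*\hat\eta,\,-\kappa\hat\eta_{xx},\,\varphi|_{-h_*})$.
This operator is invertible: the third component determines $\hat\eta$, and then $\varphi$ solves a Dirichlet problem.

If $\kappa=0$, then $c_*\ne0$ and $\cL$ is a compact perturbation of
$(\Delta\varphi,\,\varphi|_0-c_*\hat\eta,\,-c_*\Pi_0^\perp\varphi_y|_0,\,\varphi|_{-h_*})$.
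Now $\la\varphi\ra$ solves a Dirichlet problem, $\Pi_0^\perp\varphi$ solves a Neumann--Dirichlet problem, and the second component determines $\hat\eta$. By Schauder theory this operator is invertible too.

On the mode $k\ne0$, the second and third components give two linear conditions on $(\hat\eta_k,\varphi_k(0),\varphi_k'(0))$. They are independent, because $g+\kappa k^2>0$, and they are solved by $(c_*,c_*^2,g+\kappa k^2+c_*\gamma(0))$. This proves the second claim. Each $k\in\cV$ therefore contributes to the finite-dimensional space $\ker\cL$.
\end{proof}

Let $V_k:=\operatorname{span}\{\cos kx,\sin kx\}$ and $V:=\bigoplus_{k\in\cV}V_k$, with $L^2$-orthogonal projector $\Pi_V$. We write $v=\sum_kv_k$ with $v_k\in V_k$. The function $\xi:=\pa_\mu\chi(\cdot\,;c_*,0)$ solves $\xi''+\gamma'(\psi_*)\xi=0$ and $\xi(0)=1$.

\begin{lemma}\label{lem:iso}
Let $\widetilde\cL(\hat\eta,\varphi,\hat\mu)$ be obtained from $\cL(\hat\eta,\varphi)$ by replacing its last component with the pair
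\begin{equation}\label{eq:newbc}
\big((I-\Pi_V)\varphi+\Pi_V\varphi_y-\hat\mu\,\xi,\ \ \la\varphi_y\ra-\hat\mu\,\xi'\big)\big|_{y=-h_*}.
\end{equation}
Then $\widetilde\cL:X\times\R\to Y\times\R$ is an isomorphism.
\end{lemma}

\begin{proof}
It is a finite rank perturbation of $\cL\times\mathrm{Id}_\R$, so it suffices to prove injectivity. Take an element of the kernel. For $k\ne0$ its $k$-th Fourier coefficient is a multiple of $(c_*,\beta_{|k|})$. If $|k|\notin\cV$, the multiple is zero because $\varphi_k(-h_*)=0$. If $|k|\in\cV$, it is zero because $\varphi_k'(-h_*)=0$, while $-h_*$ is a simple zero of $\beta_{|k|}$.

Finally, $\varphi_0-\hat\mu\xi$ solves a linear second order equation with zero Cauchy data at $-h_*$. Hence $\varphi_0=\hat\mu\xi$, and $\hat\mu=\varphi_0(0)=c_*\la\hat\eta\ra=0$.
\end{proof}

\section{Variational Lyapunov--Schmidt reduction}\label{sec:red}

We relax the bed condition in the resonant modes and prescribe the velocity in those modes instead. Given $(c,h,v)\in\R^2\times V$, we look for $(\eta,\psi,\mu)$ and $f\in V$ which solve \eqref{eq:top} together with
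\begin{equation}\label{eq:aux}
\psi=\chi(-h;c,\mu)+f,\qquad \la\psi_y\ra=\chi'(-h;c,\mu),\qquad \Pi_V\psi_y=v\qquad\text{at }y=-h .
\end{equation}

\begin{lemma}\label{lem:range}{\bf (Solution of the relaxed problem)}
For $(c,h,v)$ near $(c_*,h_*,0)$, the problem \eqref{eq:top}, \eqref{eq:aux} has a unique solution with $(\eta,\tilde\psi)$ near the laminar flow and $\mu$ near $0$. It depends on $(c,h,v)$ in a $C^2$ and $O(2)$-equivariant way, and analytically if $\gamma$ is analytic. For $v=0$ it is the laminar flow $(c,h)$, with $\mu=0$ and $f=0$. Moreover
\begin{equation}\label{eq:df}
\di_vf(c,h,0)[v]=-\sum_{k\in\cV}\delta_k(c,h)v_k,\qquad \delta_k(c,h):=-\frac{\beta_k(-h;c)}{\beta_k'(-h;c)} .
\end{equation}
\end{lemma}

\begin{proof}
With $f:=\Pi_V\psi(\cdot,-h)$, the conditions \eqref{eq:aux} read
\[
(I-\Pi_V)\psi+\Pi_V\psi_y-\chi=v,\qquad \la\psi_y\ra-\chi'=0\qquad\text{at }y=-h .
\]
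Written on $S$, the left hand sides of these equations and of \eqref{eq:top} define a map of $(c,h,\eta,\tilde\psi,\mu)$ into $Y\times\R$. This map is $C^2$, since $\chi,\chi'$ are $C^2$ in all their arguments and $\tilde\psi\mapsto\gamma(\tilde\psi)$ is $C^2$ from $C^{2,\alpha}$ to $C^\alpha$. It is analytic if $\gamma$ is. Its differential with respect to $(\eta,\tilde\psi,\mu)$ at the base point is $\widetilde\cL$, so the implicit function theorem applies. Uniqueness gives the equivariance and the statement about $v=0$.

Now differentiate in $v$ at $(c,h,0)$ and apply Lemma \ref{lem:fred} to the laminar flow $(c,h)$. For $k\in\cV$, the component of $\varphi$ with wave number $k$ is $v_k(x)\beta_k(y;c)/\beta_k'(-h;c)$. Its trace on the bed gives \eqref{eq:df}.
\end{proof}

Consequently, near the laminar flow, the Stokes waves of speed $c$ and mean depth $h$ correspond bijectively to the solutions $v\ne0$ of the bifurcation equation
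\begin{equation}\label{eq:bif}
f(c,h,v)=0 .
\end{equation}

Let $\Gamma(\psi):=\int_0^\psi\gamma$ and let $L(\psi):=\frac12|\nabla\psi|^2-\Gamma(\psi)$ be the usual Lagrangian density (see \cite{CSS} for variational principles of this kind). We evaluate the following quantities on the solution of Lemma \ref{lem:range}:
\[
J_\psi:=\Big\la\int_{-h}^\eta L(\psi)\,dy\Big\ra,\qquad J_\chi:=\int_{-h}^0L(\chi(\cdot\,;c,\mu))\,dy,
\]
\begin{equation}\label{eq:Phi}
\Phi(c,h,v):=\Big\la\tfrac g2\eta^2+\kappa\big(\sqrt{1+\eta_x^2}-1\big)\Big\ra-J_\psi+J_\chi+c\mu-\la fv\ra .
\end{equation}

\begin{lemma}\label{lem:var}{\bf (Variational structure)}
The function $\Phi$ is $O(2)$-invariant, vanishes at $v=0$, and is of class $C^3$ (analytic if $\gamma$ is). With $m:=\chi(-h;c,\mu)$,
\begin{equation}\label{eq:dPhi}
\di_v\Phi[\hat v]=-\la f\hat v\ra,\qquad \pa_c\Phi=\mu,\qquad \pa_h\Phi=\cA+\big\la\Gamma(m+f)-\Gamma(m)-\tfrac12f_x^2\big\ra .
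\end{equation}
In particular \eqref{eq:bif} is equivalent to $\di_v\Phi=0$, and $\pa_h\Phi=\cA$ at its solutions.
\end{lemma}

\begin{proof}
Let a dot denote the derivative along a curve of parameters $(c,h,v)$, taken at fixed $(x,y)$. By Green's formula and the equation for $\psi$,
\[
\dot J_\psi=\big\la(\psi_y-\eta_x\psi_x)\dot\psi+L(\psi)\dot\eta\big\ra_{y=\eta}+\big\la-\psi_y\dot\psi+L(\psi)\dot h\big\ra_{y=-h}.
\]
On the surface $\psi=0$, whence $\dot\psi=-\psi_y\dot\eta$ and $\psi_x=-\eta_x\psi_y$. On the bed $\psi_x=f_x$ and $\dot\psi=\dot m+\dot f+\psi_y\dot h$. Putting $U:=\chi'(-h;c,\mu)$ and using \eqref{eq:aux}, we obtain
\[
\dot J_\psi=-\tfrac12\la|\nabla\psi|^2\dot\eta\ra_{y=\eta}-U\dot m-\la v\dot f\ra+\big\la\tfrac12f_x^2-\tfrac12\psi_y^2-\Gamma(m+f)\big\ra_{y=-h}\,\dot h .
\]
The same computation for $\chi$ gives, by \eqref{eq:chi},
\[
\dot J_\chi=-c\dot\mu-U\dot m-\big(\tfrac12U^2+\Gamma(m)\big)\dot h .
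\]
Since $\la\psi_y^2\ra_{y=-h}-U^2=2\cA$, it follows that
\[
\dot\Phi=\la B\dot\eta\ra+\mu\dot c-\la f\dot v\ra+\Big(\cA+\big\la\Gamma(m+f)-\Gamma(m)-\tfrac12f_x^2\big\ra\Big)\dot h .
\]
The first term vanishes because $B$ is constant and $\la\dot\eta\ra=0$. This proves \eqref{eq:dPhi}. The right hand sides in \eqref{eq:dPhi} are $C^2$, so $\Phi$ is $C^3$. The other claims follow from Lemma \ref{lem:range}.
\end{proof}

By \eqref{eq:df}, and because $\delta_k(c,h_k(c))=0$, we have
\begin{equation}\label{eq:hess}
\di_v^2\Phi(c,h,0)[v,v]=\sum_{k\in\cV}\delta_k(c,h)\la v_k^2\ra,\qquad
(\delta_k,\pa_h\delta_k,\pa_c\delta_k)(c_*,h_*)=\big(0,1,-h_k'(c_*)\big).
\end{equation}

\section{Critical points of the reduced functional}\label{sec:crit}

\subsection{Multiplicity and analytic curves}

In this subsection $\Phi(\nu,t,v)$ is any $O(2)$-invariant $C^3$ function near the origin of $\R\times\R\times V$, with $\dim V=2n\ge2$, such that
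\begin{equation}\label{eq:hyp}
\begin{gathered}
\Phi(\nu,t,0)=0,\qquad \di_v\Phi(\nu,t,0)=0,\qquad \di_v^2\Phi(0,0,0)=0,\\
q(v):=\tfrac12\pa_t\di_v^2\Phi(0,0,0)[v,v]\quad\text{is positive definite}.
\end{gathered}
\end{equation}
We call $v$ even if $\mathscr Sv=v$, and we study the system
\begin{equation}\label{eq:sys}
\di_v\Phi(\nu,t,v)=0,\qquad \pa_t\Phi(\nu,t,v)=a .
\end{equation}
The next proof follows the method of Weinstein \cite{We} and Moser \cite{Mo}, also used in \cite{CN,BBMM}.

\begin{proposition}\label{prop:crit}
For small $|\nu|$ and small $a>0$, the system \eqref{eq:sys} has at least $n$ geometrically distinct solutions $(t,v)=O(|\nu|+\sqrt a)$, all with $v\ne0$. At least $\min\{n,2\}$ of them are even. If $n=1$, the solutions near the origin form a single orbit.
\end{proposition}

\begin{proof}
Write $v=r\omega$ with $\omega\in\Sigma:=\{q=1\}$, and set $P:=\pa_t\Phi(\nu,t,r\omega)$ and
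\[
F_1:=\frac1r\,\di_v\Phi(\nu,t,r\omega)[\omega]=\int_0^1\di_v^2\Phi(\nu,t,\theta r\omega)[\omega,\omega]\,d\theta,\qquad F_2:=r\sqrt{P/r^2}.
\]
The function $F_1$ is $C^1$. The function $P$ is $C^2$ and vanishes at $r=0$ together with all its first derivatives. Hence $P/r^2$ and $\di P/r$ extend continuously to $r=0$, and $P/r^2=1$ at $\nu=t=r=0$. Since $\di F_2=(\di P/r)/(2\sqrt{P/r^2})$, also $F_2$ is $C^1$. At $\nu=t=r=0$ we have
\[
F_1=F_2=0,\qquad \pa_tF_1=2,\qquad \pa_tF_2=0,\qquad \pa_rF_2=1 .
\]
By the implicit function theorem and the compactness of $\Sigma$, the equations $F_1=0$, $F_2=\rho$ have a unique small solution $(t,r)(\nu,\rho,\omega)=O(|\nu|+|\rho|)$. It is $C^1$ and invariant in $\omega$, and $r$ has the sign of $\rho$. Take $\rho:=\sqrt a$ and define, with these $t$ and $r$,
\begin{equation}\label{eq:phi}
\phi:\Sigma\to\R,\qquad \phi(\omega):=\Phi(\nu,t,r\omega)-at .
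\end{equation}
The right hand side is stationary in $t$ and $r$, so $\di\phi=r\,\di_v\Phi|_{T_\omega\Sigma}$. As $\di_v\Phi[\omega]=0$, the small solutions of \eqref{eq:sys} correspond exactly to the critical points of $\phi$.

The translations act on the $(2n-1)$-sphere $\Sigma$ without fixed points. By $\mathbb S^1$-index theory \cite{FR}, \cite[Chapter 6]{MW}, an invariant $C^1$ function on such a sphere has either $n$ distinct critical values or infinitely many critical $\mathbb S^1$-orbits. An $O(2)$-orbit consists of at most two $\mathbb S^1$-orbits, so in both cases $\phi$ has $n$ critical $O(2)$-orbits. If $n=1$, then $\Sigma$ is a single orbit and contains an even point.

Let $n\ge2$ and let $\Sigma_e$ be the $(n-1)$-sphere of even points of $\Sigma$. By $\mathscr S$-invariance, critical points of $\phi|_{\Sigma_e}$ are critical points of $\phi$. If $\phi|_{\Sigma_e}$ is not constant, a maximum point and a minimum point lie on different orbits. If it is constant, all of $\Sigma_e$ is critical, while each orbit meets $\Sigma_e$ in a finite set. In either case there are two distinct even critical orbits, and we include them among the $n$.
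\end{proof}

The existence of solution curves for analytic gradient problems goes back to B\"ohme \cite{Bo}. Here we need $n$ curves at once.

\begin{lemma}\label{lem:curves}
Let $\Phi$ be analytic and $\nu=0$. There are $N\ge1$ and analytic curves $\e\mapsto(t_i(\e),v_i(\e))$, $1\le i\le n$, starting at the origin, which for small $\e>0$ are geometrically distinct solutions of \eqref{eq:sys} with $a=\e^N$, the first $\min\{n,2\}$ being even. If along a sequence $a\to0^+$ there are such $n$-tuples of solutions with prescribed signs of the $t_i$, then the curves can be chosen with the same signs.
\end{lemma}

\begin{proof}
Let $Z$ be the set of small $(a,t_1,v_1,\dots,t_n,v_n)$ such that $a>0$, each $(t_i,v_i)$ solves \eqref{eq:sys}, $v_i\notin O(2)v_j$ for $i\ne j$, and the evenness and sign conditions hold. The relation $v_i\notin O(2)v_j$ is semialgebraic by the Tarski--Seidenberg theorem, so $Z$ is semianalytic. The origin lies in $\overline Z$, by Proposition \ref{prop:crit} or by assumption.

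The curve selection lemma \cite{Lo} states that any point in the closure of a semianalytic set is the value at $\e=0$ of an analytic curve which lies in the set for small $\e>0$. Along such a curve $a=\e^N\tilde a(\e)$ with $\tilde a(0)>0$. We take $\e\,\tilde a(\e)^{1/N}$ as the new parameter.
\end{proof}

\subsection{Proof of Theorems \ref{th:iff}--\ref{th:mom}}

\begin{proof}[Proof of Theorem \ref{th:speed}]
In \eqref{eq:Phi} put $\nu=c-c_*$ and $t=h-h_*$. By Lemma \ref{lem:var} and \eqref{eq:hess}, the hypothesis \eqref{eq:hyp} holds with $q(v)=\frac12\la v^2\ra$. The solutions of \eqref{eq:sys} are the Stokes waves with speed $c$ and amplitude $a$. Apply Proposition \ref{prop:crit} and Lemma \ref{lem:curves}, and compose with the solution map of Lemma \ref{lem:range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mom}]
Put $\nu=h-h_*$ and $t=-\sigma(c-c_*)$. Then $q(v)=\frac12\sum_k|h_k'(c_*)|\la v_k^2\ra$ and $\pa_t\Phi=-\sigma\mu$. Conclude as above.
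\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Suppose $(\kappa,c_*)\ne(0,0)$. If $\cV\ne\emptyset$, Theorem \ref{th:speed} applies. If $\cV=\emptyset$, then $V=\{0\}$ and all nearby solutions are laminar by Lemma \ref{lem:range}.

Suppose $\kappa=c_*=0$. Fix a small $\bar c>0$ and an upper bound $M$ for $\gamma'(\chi(y;c,0))$ on $-h_*\le y\le0$, $0\le c\le\bar c$. Choose $k$ so large that $k^2>M$ and $\lambda:=\sqrt{k^2-M}$ satisfies $\lambda\bar c^{\,2}>g+\bar c\,\gamma(0)$.

For $c=0$ we have $\beta_k(0)=0<\beta_k'(0)$, and $k^2>M$ forces $\beta_k(-h_*;0)<0$. For $c=\bar c$ we have $\beta_k(0)>0$ and $\beta_k'(0)<\lambda\beta_k(0)$, so Sturm comparison with $e^{\lambda y}$ gives $\beta_k(-h_*;\bar c)>0$. Hence $k$ is resonant for some laminar flow $(c,h_*)$ with $0<c<\bar c$, and this flow is a bifurcation point. Since $\bar c$ is arbitrarily small and the set of bifurcation points is closed, $(0,h_*)$ is a bifurcation point.
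\end{proof}

\subsection{Sharpness}\label{sec:ex}

{\bf The number $n$ is optimal.}
As in \cite{AV}, we use sums of two squares to produce large kernels. Given $n\ge1$, take
\[
\kappa=0,\qquad \gamma(\psi)=2\cdot5^{n-1}\psi-g,\qquad c_*=1,\qquad h_*=\pi/2 .
\]
With $l^2:=2\cdot5^{n-1}-k^2$ we have $\beta_k=c^2\cos(ly)+g(1-c)\sin(ly)/l$. Thus $k\in\cV$ if and only if $l$ is an odd integer. By Jacobi's two-square theorem, $k^2+l^2=2\cdot5^{n-1}$ has exactly $n$ solutions in positive integers, and they are all odd. So $\#\cV=n$. Moreover $h_k'(1)=g/l^2$. These numbers are positive, so Theorem \ref{th:mom} applies too, and they are pairwise distinct.

Fix $c\ne1$ close to $1$. The depths $h_k(c)$ are then distinct, and the laminar flow $(c,h_k(c))$ has resonant set $\{k\}$. Consider the waves near $(c_*,h_*)$ with speed $c$ and amplitude $a\to0$. They satisfy $\la v^2\ra\le2a$, so by \eqref{eq:df} and \eqref{eq:bif} they accumulate only at these $n$ laminar flows. Near each of these flows the wave is unique up to translations, by Theorem \ref{th:speed}(i). Hence there are exactly $n$ waves for small $a$.
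\\[1mm]
{\bf The depth cannot be frozen.}
Take $\kappa>0$, $\gamma(\psi)=2\psi$, $c_*=0$ and $h_*=\pi$, so that $\cV=\{1\}$. We claim that no Stokes wave near this flow has mean depth $\pi$. Consider the solution of Lemma \ref{lem:range} with $h=\pi$ and, after a translation, $v=r\cos x$. Let $O_j$ denote terms of order at least $j$ in $(c,r)$. On the surface $\psi_y=-(c+r\cos x)+O_2$, and the condition $\Pi_0^\perp B=0$ gives
\[
\eta=-\frac{cr\cos x}{g+\kappa}-\frac{r^2\cos2x}{4(g+4\kappa)}+O_3 .
\]
Green's identity for $\psi$ and $\cos x\sin y$ yields
\[
\la f\cos x\ra=\big\la\cos x\,\sin\eta\,(\psi_y-\eta_x\psi_x)\big\ra_{y=\eta}=r\Big(\frac{c^2}{2(g+\kappa)}+\frac{r^2}{16(g+4\kappa)}+O_3\Big),
\]
where we used that $f$ is analytic and vanishes at $r=0$. So $f\ne0$ for all small $(c,r)$ with $r\ne0$, which proves the claim.

\section{Resonant case with constant vorticity}\label{sec:const}

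We now prove Theorem \ref{th:const}. In this section $V=V_{k_1}\oplus V_{k_2}\subset X_{\rm an}$ is the kernel of $\di_u^2\Psi(c_*,0)$. It carries the same representation of $O(2)$ as before, and its even elements are parametrized by
\[
\eta=b_1\cos k_1x+b_2\cos k_2x .
\]
We use the following facts from \cite[Section 4, Lemmas 4.1--4.3]{BBMM}. There is an analytic equivariant map $w(c,v)=O(|v|^2)$, with values in a complement $W$ of $V$, such that $\di_u\Psi(c,v+w(c,v))$ vanishes on $W$. The function
\[
\Phi(c,v):=\Psi(c,v+w(c,v))=(c-c_*)\cI(v)+O(|v|^3)
\]
is analytic and invariant, and its critical points in $v$ give critical points $v+w$ of $\Psi(c,\cdot)$. Finally, $q:=-\sign(c_*)\,\cI|_V$ is positive definite.

Put $t:=|c_*|-|c|$. Then \eqref{eq:hyp} holds, with no dependence on $\nu$. Since $\pa_cw\in W$, we have
\begin{equation}\label{eq:momI}
\pa_t\Phi=-\sign(c_*)\,\cI(v+w).
\end{equation}
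In view of Lemma \ref{lem:curves}, it remains to control the sign of $t$.

\subsection{The leading nonlinear term}

Let $Q_j$ be the homogeneous part of degree $j$ of $\Phi(c_*,\cdot)$. Set $d:=3$ if $Q_3\ne0$, and $d:=4$ otherwise.

\begin{lemma}\label{lem:lead}
The functions $t$ and $\phi$ in \eqref{eq:phi} satisfy, uniformly on $\Sigma$,
\[
t=-\tfrac d2\,\rho^{d-2}\big(Q_d(\omega)+O(\rho)\big),\qquad \phi=\rho^d\big(Q_d(\omega)+O(\rho)\big).
\]
\end{lemma}

\begin{proof}
We have the convergent expansion $\Phi=tr^2+r^dQ_d(\omega)+O(|t|r^3+r^{d+1})$. The equation $\pa_t\Phi=\rho^2$ gives $r=\rho+O(\rho^2)$, and then $\pa_r\Phi=0$ gives the formula for $t$. Insert both in $\phi=\Phi-\rho^2t$.
\end{proof}

To compute $Q_d$ we substitute $(c_*^2g,c_*^2\kappa,c_*\gamma,c_*\zeta)$ for $(g,\kappa,\gamma,\zeta)$ and divide $\Psi$ by $2\pi c_*^2$. This normalizes $c_*=1$ and turns the condition $\gamma c_*\le0$ into $\gamma\le0$. Put $F:=\eta+\frac\gamma2\eta^2$ and $z:=\vartheta+G(\eta)^{-1}F_x$. Completing the square in \eqref{eq:H} gives $\Psi=\cE(\eta)+\frac12\la zG(\eta)z\ra$, where
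\[
\cE(\eta):=\Big\la-\tfrac12F_xG(\eta)^{-1}F_x+\tfrac g2\eta^2+\tfrac\gamma2(\Pi_0^\perp\eta)^2+\tfrac{\gamma^2}6\eta^3+\kappa\big(\sqrt{1+\eta_x^2}-1\big)\Big\ra .
\]
We recall the expansion \cite{CS}, with $G_0:=G(0)$,
\[
G(\eta)=G_0-\big(\pa_x\eta\pa_x+G_0\eta G_0\big)+\big(\tfrac12\pa_x^2\eta^2G_0+\tfrac12G_0\eta^2\pa_x^2+G_0\eta G_0\eta G_0\big)+\dots
\]
A Neumann series and the operator identity $2\eta\pa_x\eta=\pa_x\eta^2+\eta^2\pa_x$ show that $-\pa_xG(\eta)^{-1}\pa_x$ has the same expansion to this order, with $G_0$ replaced by $\mathsf K:=-\pa_xG_0^{-1}\pa_x$. The symbol of $\mathsf K$ is $K(|k|)$ for $k\neq0$, and $\mathsf K1=0$. Hence the homogeneous parts of $\cE$ are $\cE_2=\frac12\la\eta\,\mathsf D\eta\ra$, where $\mathsf D$ has symbol $D(|k|)$ for $k\ne0$ and $\mathsf D1=g$, and
\begin{align*}
\cE_3&=\Big\la\tfrac12\eta\big((\mathsf K\eta)^2-\eta_x^2\big)-\tfrac\gamma2\eta^2\mathsf K\eta+\tfrac{\gamma^2}6\eta^3\Big\ra,\\
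\cE_4&=-\Big\la\tfrac12R\,\mathsf KR+\tfrac12\eta^2\eta_{xx}\mathsf K\eta+\gamma\eta^2\eta_x^2+\tfrac\kappa8\eta_x^4\Big\ra,\qquad R:=\eta\,\mathsf K\eta-\tfrac\gamma2\eta^2 .
\end{align*}
We have $Q_3=\cE_3|_V$. If $Q_3=0$, the coefficient of $\e^4$ in $\Psi(c_*,\e v+\e^2w)$ does not change when an element of $V$ is added to $w$, and $Q_4(v)$ is its stationary value with respect to $w$. This description holds equally in the variables $(\eta,z)$. Therefore
\begin{equation}\label{eq:Q4}
Q_4=\cE_4(\eta)-\tfrac12\big\la\nabla\cE_3(\eta)\,\mathsf D^{-1}\nabla\cE_3(\eta)\big\ra .
\end{equation}
Even if $Q_3\ne0$, this formula is valid on $V_{k_2}$, as one sees by restricting to $2\pi/k_2$-periodic functions.

Let $A_i$ be the value of \eqref{eq:Q4} at $\eta=\cos k_ix$. To find its sign we rescale lengths so that $k_i=1$, and put
\[
K:=K(1)\ge1,\qquad s:=K-\gamma=g+\kappa,\qquad T:=K^2+Ks+s^2+\frac sK-2 .
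\]
Then $K(2)=K+1/K$ and $D(2)=3\kappa-1/K$. The formulas above give
\begin{gather*}
\nabla\cE_3(\cos x)=\tfrac14(s^2-1)+\tfrac14T\cos2x,\\
64\,\cE_4(\cos x)=-(2K-\gamma)^2K(2)+12K-8\gamma-3\kappa,
\end{gather*}
and hence
\begin{equation}\label{eq:A}
64A_i=-(K+s)^2\Big(K+\frac1K\Big)+4K+8s-\frac1K-D(2)-\frac{T^2}{D(2)}-\frac{2(1-s^2)^2}g .
\end{equation}

By translation invariance $Q_3=0$ unless $k_2=2k_1$. In that case there is a single invariant cubic up to a factor, and $Q_3=\frac18Tb_1^2b_2$ on even elements, with $T$ computed for $k_1=1$. If $k_2=2k_1$ and $T=0$, then $Q_3=0$ and \eqref{eq:A} holds for $A_1$ with the term $T^2/D(2)$ omitted. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:sign}
We always have $A_2<0$. If $k_2\le2k_1$ and $Q_3=0$, then $A_1<0$. If $k_2>2k_1$ and $\gamma\le0$, then $A_1>0$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:const}}

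Let $\pm e_i$ be the points of the ellipse $\Sigma_e$ which lie in $V_{k_i}$. The space $V_{k_2}$ is the fixed space of $\tau_{2\pi/k_2}$ in $V$, so critical points of $\Phi|_{V_{k_2}}$ are critical points of $\Phi$. We apply Proposition \ref{prop:crit} and Lemma \ref{lem:lead} to this restriction. Since $A_2<0$, we get for each small $a>0$ an even solution of \eqref{eq:sys} with $\omega=e_2$ and $t_2>0$.

We now look for a critical point $\omega_\rho\ne\pm e_2$ of $\phi|_{\Sigma_e}$ such that $Q_d(\omega_\rho)$ stays away from zero as $\rho\to0$. It gives a second, geometrically distinct, even solution. By Lemma \ref{lem:lead}, its parameter $t_1$ has the sign of $-Q_d(\omega_\rho)$.

\smallskip
{\it Case 1: $Q_3\ne0$.} Then $k_2=2k_1$. Let $\omega_\rho$ be a minimum point. We have $Q_3(\omega_\rho)\to\min_{\Sigma_e}Q_3<0=Q_3(\pm e_2)$. So $\omega_\rho\ne\pm e_2$ and $t_1>0$.

\smallskip
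{\it Case 2: $Q_3=0$ and $k_2\ne3k_1$.} By translation invariance
\[
Q_4=A_1b_1^4+A_{12}b_1^2b_2^2+A_2b_2^4,
\]
which on $\Sigma_e$ is a polynomial in $b_2^2$. If this polynomial is not constant, it has a strict local extremum at $e_1$. By Lemma \ref{lem:lead}, $\phi|_{\Sigma_e}$ then has a local extremum $\omega_\rho\to e_1$. If it is constant, we take any critical point other than $\pm e_2$, which exists by Proposition \ref{prop:crit}. In both cases $Q_4(\omega_\rho)\to Q_4(e_1)$, so $t_1$ has the sign of $-A_1$ provided that $A_1\ne0$. By Lemma \ref{lem:sign}, $t_1>0$ in the situation (b) and $t_1<0$ in the situation (c).

For (d), fix $h,k_1,k_2$. In the normalized variables, the equations $D(k_1)=D(k_2)=0$ determine $\kappa$ and $g+\gamma$, and hence the function $D$. The coefficients of $Q_4$ are therefore rational functions of the normalized $\gamma$. As $A_1>0$ for $\gamma\le0$, the function $A_1$ has finitely many zeros. Given the physical gravity, each value of the normalized $\gamma$ determines $c_*^2$, and so at most two values of the physical vorticity.

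\smallskip
{\it Case 3: $k_2=3k_1$.} If $\gamma\le0$, let $\omega_\rho$ be a maximum point. Since $A_1>0>A_2$, we get $\omega_\rho\ne\pm e_2$ and $t_1<0$.

For general $\gamma$, rescale so that $k_1=1$, and write $D_k:=D(k)$. Let $\gamma\to-\infty$, with $D$ fixed as in Case 2. Then $\cE_4=O(\gamma^2)$, $\nabla\cE_3=\frac12\gamma^2\eta^2+O(|\gamma|)$ and $g\to+\infty$. By \eqref{eq:Q4}, at $(b_1,b_2)=(1,b)$,
\[
64\gamma^{-4}Q_4(1,b)\longrightarrow Q_\infty(b):=-\frac{(1+2b)^2}{D_2}-\frac{4b^2}{D_4}-\frac{b^4}{D_6}.
\]
Lemma \ref{lem:D} gives $D_2<0$, $D_4\ge3|D_2|$ and $D_6\ge15|D_2|$. Thus $Q_\infty$ is negative at $-\frac12$ and near $\pm\infty$, and positive at $0$. It is also positive at $-2$, since $9-\frac{16}3-\frac{16}{15}>0$. Hence it has four simple roots. It follows that the discriminant of $Q_4(1,\cdot)$ is a non-zero rational function of $\gamma$.

Outside the finitely many zeros of the discriminant, $Q_4$ changes sign at each of its zeros on $\Sigma_e$, so its maximum and minimum on $\Sigma_e$ are both non-zero. Since $\phi(e_2)=\phi(-e_2)$, the function $\phi|_{\Sigma_e}$ attains its maximum or its minimum at some $\omega_\rho\ne\pm e_2$. For small $\rho$ we then have $t_1\ne0$, with a fixed sign along a sequence $\rho\to0$.

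\smallskip
We finally apply Lemma \ref{lem:curves} with the signs just found. For the exceptional vorticities we prescribe only $t_2>0$. By \eqref{eq:momI}, the waves on both curves have momentum $-\sign(c_*)\e^N$. An analytic function $t_i(\e)\not\equiv0$ with $t_i(0)=0$ is strictly monotone for small $\e\ge0$. As $|c_i|=|c_*|-t_i$, statements (a)--(d) follow. \qed

\appendix
\section{Sign of the quartic coefficients}\label{sec:app}

We keep the normalization $c_*=1$.

\begin{lemma}\label{lem:D}
The function $D$ in \eqref{eq:D} is negative on $(k_1,k_2)$ and positive on $(k_2,\infty)$. The quotient $D(k)/((k-k_1)(k-k_2))$ is non-decreasing for $k>0$.
\end{lemma}

\begin{proof}
We claim that $K'''\le0$ and that $K'(k)/k$ is strictly decreasing. This is clear if $h=\infty$. Otherwise we may scale to $h=1$, and then
\[
\sinh^4(k)\,K'''(k)=3\sinh2k-2k\cosh2k-4k=\sum_{j\ge2}\frac{(2-2j)(2k)^{2j+1}}{(2j+1)!}<0 .
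\]
So $K'$ is strictly concave with $K'(0)=0$, and the claim follows.

Hence $D'(k)/k$ is strictly increasing. By Rolle's theorem it vanishes in $(k_1,k_2)$, which gives the signs of $D$. The quotient is the second divided difference of $D$ at $k_1,k_2,k$. It is non-decreasing because $D'''\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
By Lemma \ref{lem:D}, $D(2k_2)>0$ and $D(2k_1)$ has the sign of $2k_1-k_2$. Also, $\gamma\le0$ implies $s\ge1$. It is therefore enough to prove the following two claims about \eqref{eq:A}.

\smallskip
{\it Claim 1: if $D(2)>0$, or if $D(2)=T=0$, then $A_i<0$.}
We have $-D(2)-T^2/D(2)\le-2T$, both sides being zero in the second case. Since $\kappa\ge1/(3K)$, the inequality of arithmetic and geometric means gives
\[
-\frac{2(1-s^2)^2}g\le-3(1-s^2)+\frac98\,g\le-3(1-s^2)+\frac98\,s-\frac3{8K}.
\]
Collecting powers of $s$ in \eqref{eq:A}, we obtain
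\[
64A_i\le\Big(1-K-\frac1K\Big)s^2+\Big(\frac{57}8-2K^2-2K-\frac2K\Big)s+\Big(1+3K-2K^2-K^3-\frac{11}{8K}\Big).
\]
The three coefficients are non-increasing for $K\ge1$, and $s>0$. Therefore
\[
64A_i\le-s^2+\tfrac98s-\tfrac38,
\]
which is negative because its discriminant is $\frac{81}{64}-\frac32<0$.

\smallskip
{\it Claim 2: if $D(2)<0$ and $s\ge1$, then $A_i>0$.}
Now $0<-D(2)\le1/K$ and $g=s-\kappa>s-1$. Put
\[
x:=K+s-2\ge0,\qquad T_0:=K^2+Ks+s^2-2\ge1+3x+\tfrac34x^2 .
\]
Then $-T^2/D(2)\ge KT^2\ge KT_0^2+2T_0$. Since $K+1/K\le2K$, it follows that
\[
64A_i\ge K\big(T_0^2+4-2(x+2)^2\big)+2T_0+\big(8s-1-2(s-1)(s+1)^2\big).
\]
The first bracket is at least $-(3+2x)+\frac{17}2x^2+\frac92x^3$, and $1\le K\le1+x$. The last bracket equals $7-8(s-1)^2-2(s-1)^3$, and $0\le s-1\le x$. Hence
\begin{align*}
64A_i&\ge-(1+x)(3+2x)+\tfrac{17}2x^2+\tfrac92x^3+\big(2+6x+\tfrac32x^2\big)+\big(7-8x^2-2x^3\big)\\
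&=6+x+\tfrac52x^3>0 .\qedhere
\end{align*}
\end{proof}

\end{document}
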